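# The maximal Hohenberg–Kohn theorem by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho Corso proved that a ground-state density determines the external potential, among all form-bounded distributions, if and only if the density is positive quasi-everywhere. He also proved that non-interacting ground-state densities always have this property. We give a short proof of both results, and of his characterization of regular states, under the same hypotheses. The tools are truncation of Sobolev functions, the Schmidt decomposition and the Hilbert projection theorem. Capacity appears only in a final lemma, which translates the words "quasi-everywhere". The uniqueness of the Kohn–Sham potential is proved with no potential theory at all.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^d$ be open and connected, and let $n\ge1$. Put $H=H^1_0(\Omega;\mathbb R)$, with inner product $(f,g)_1=\int(\nabla f\cdot\nabla g+fg)$ and norm $\|\cdot\|_1$. Inner products and norms without a subscript are those of $L^2$. A *test function* is an element of $C_c^\infty(\Omega;\mathbb R)$.

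A *potential* is a real distribution $v$ such that
$$|\langle v,\varphi^2\rangle|\le C\|\varphi\|_1^2\qquad\text{for all test functions }\varphi .$$
The constant $C$ need not be small. The potential is *infinitesimal* if, for every $\varepsilon>0$, the right side can be replaced by $\varepsilon\|\varphi\|_1^2+C_\varepsilon\|\varphi\|^2$. By polarization, $v(\varphi,\psi)=\langle v,\varphi\psi\rangle$ extends to a bounded symmetric form on $H$. We put $h_v(f,g)=\int\nabla f\cdot\nabla g+v(f,g)$.

For a bounded symmetric form $a$ on $H$, let $a^{(n)}=\sum_{i=1}^n a_i$ be the corresponding one-body form on $H^1_0(\Omega^n)$. Here $a_i$ applies $a$ in the variable $x_i$ and integrates over the other variables. We extend $a^{(n)}$ sesquilinearly to complex functions.

Let $\mathcal Q_n$ be the antisymmetric subspace of $H_0^1(\Omega^n;\mathbb C)$. Fix a bounded Hermitian form $W$ on $\mathcal Q_n$. This includes the interactions $\sum_{i\ne j}w(x_i,x_j)$ of [5], where $w$ is a form-bounded distribution on $\Omega\times\Omega$.

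A *state* is an operator $\Gamma=\sum_kp_k|\Psi_k\rangle\langle\Psi_k|$, where the $\Psi_k\in\mathcal Q_n$ are orthonormal in $L^2$, $p_k>0$, $\sum p_k=1$ and $\sum p_k\|\Psi_k\|_{H^1}^2<\infty$. Its density and energy are
$$\rho(x)=n\sum_kp_k\int_{\Omega^{n-1}}|\Psi_k(x,Y)|^2\,dY,\qquad 
\mathcal E_v(\Gamma)=\sum_kp_k\,(h_v^{(n)}+W)(\Psi_k,\Psi_k).$$
A *ground state* of $v$ minimizes $\mathcal E_v$ over all states. A potential $v$ *annihilates* $\Gamma$ if $v^{(n)}(\cdot,\Psi_k)=0$ on $\mathcal Q_n$ for every $k$. The state is *regular* if only $v=0$ annihilates it.

Finally, "$\rho>0$ quasi-everywhere (q.e.)" means that the precise representative of $\rho$ is positive outside a set of zero capacity. These terms are recalled in Section 4.

**Theorem** (Carvalho Corso [5]).

**(A)** *Let $\rho$ be a ground-state density of $v$. Then $v$ is, up to additive constants, the only potential having $\rho$ as a ground-state density if and only if $\rho>0$ q.e.*

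**(B)** *If $W=0$, every ground-state density is positive q.e. In particular, two potentials with a common non-interacting ground-state density differ by a constant.*

**(C)** *A state is regular if and only if its density is positive q.e. A state that is not regular is annihilated by a nonzero, nonnegative, infinitesimal potential.*

### 1.2 Previous results

The variational argument goes back to Hohenberg and Kohn [10]. Lieb [12] observed that it can be completed by unique continuation. Garrigue [7] carried this out for potentials in $L^p_{\rm loc}$ with $p>\max(2d/3,2)$. Lammert [11] showed that everywhere strict positivity of the density gives uniqueness among three-dimensional Kato-class potentials. Distributional potentials on the one-dimensional torus were treated in [4].

The theorem above is the content of Theorems 2.2, 2.4, 2.8 and Corollary 2.5 of [5]. To my knowledge, the proof in [5] is the only previous one.

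### 1.3 What is new

The contribution of this paper is the proof. For $0\le r\in H$, define the linear space
$$D_r=\{f\in H\cap L^\infty:\ f=0\text{ a.e. on }\{r<\delta\}\text{ for some }\delta>0\}.$$
Call $r$ **full** if $D_r$ is dense in $H$. We prove everything with "$\sqrt\rho$ is full" in place of "$\rho>0$ q.e.", and check at the end that the two conditions agree. Each of the substantial tools in [5] is then replaced by a short direct argument.

| Step | In [5] | Here |
|---|---|---|
| The potential has one eigenvalue on all orbitals | Fuglede's connectedness theorem for the quasi-topology [6] | An indicator function in $H^1_{\rm loc}$ is constant |
| Construction of a second potential | Inner regularity and duality for capacity, Bessel kernels, Egorov's theorem, the Maz'ya–Verbitsky criterion [13] | An element of least norm, and completing a square |
| Positivity of the lowest orbital | A logarithmic estimate and a capacitary Poincaré inequality, after [3, 14] | The sequence $\min(\eta,ku)$ is bounded in $H$ |
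| Reduction to one particle | A commutator computation with creation operators, and a separate bathtub principle | One product test function, in a lemma that serves both purposes |

Several ideas are borrowed. From [5] I keep the overall plan, the simultaneous diagonalization of the potential and the density matrix, the disjointness of orbitals with different eigenvalues, and the division by $\rho$ where $\rho$ is bounded below. The least-norm element in Proposition 4 is a version of the classical equilibrium potential, and (5) is an inequality of Caccioppoli type. The use of absolute values in Proposition 5 is the usual Beurling–Deny device. Lemma 6 is essentially a special case of Stollmann's description of closed ideals [15]. Section 6 parallels the approximation of smooth measures by Kato-class measures [2]. None of these results is assumed below.

### 1.4 Standard facts

We use the following elementary properties of Sobolev functions; see [8, Ch. 7] and [9, §3.1].

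- The product and chain rules hold. Compactly supported $H^1$ functions, and products of two bounded elements of $H$, belong to $H$.
- For $c\ge0$, the maps $f\mapsto|f|$, $\min(f,c)$, $(f-c)^+$ are continuous on $H$ and do not increase the norm.
- $\nabla f=\nabla g$ a.e. on $\{f=g\}$.
- If a bounded sequence in $H$ converges in $L^2$, its limit lies in $H$ and the convergence is weak in $H$.

A *cutoff* is a test function with values in $[0,1]$. Cutoffs span the test functions. For measurable $A\subset\Omega$,
$$\mathbf 1_A\eta\in H\ \text{ for all cutoffs }\eta\quad\Longrightarrow\quad A\text{ or }\Omega\setminus A\text{ is a null set}. \tag{1}$$
Indeed, $\mathbf 1_A$ is then in $H^1_{\rm loc}$, its gradient vanishes a.e. on both of its level sets, and $\Omega$ is connected.

## 2. Locality and orbitals

Let $\mathbf H$ be the space of finite or countable lists $F=(F_j)$ in $H$ with $\sum\|F_j\|_1^2<\infty$. Write $F\cdot G=\sum F_jG_j$, $|F|=(F\cdot F)^{1/2}$ and $v(F,G)=\sum v(F_j,G_j)$.

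**Lemma 1 (locality).** *Let $v$ be a potential and $F,G\in\mathbf H$. Then $|F|\in H$, $|\nabla|F||\le|\nabla F|$ and $v(F,F)=v(|F|,|F|)$. Moreover, $v(F,G)$ depends only on the function $F\cdot G$.*

*Proof.* Put $N_F=F/|F|$, with $N_F=0$ where $F=0$. First let $F$ be a finite list of test functions. The test functions $f_\varepsilon=(|F|^2+\varepsilon^2)^{1/2}-\varepsilon$ converge in $H$ to $|F|$, whose gradient is $N_F\cdot\nabla F$. If the cutoff $\chi$ equals $1$ on the support of $F$, then $|F|^2=f_\varepsilon(f_\varepsilon+2\varepsilon\chi)$. Hence
$$v(F,F)=v(f_\varepsilon,f_\varepsilon+2\varepsilon\chi)\longrightarrow v(|F|,|F|).$$

A general $F$ is the limit, in $\mathbf H$ and a.e., of such lists $F^k$. Since $\nabla F=0$ a.e. on $\{F=0\}$, dominated convergence gives $N_{F^k}\cdot\nabla F^k\to N_F\cdot\nabla F$ in $L^2$. So $|F^k|\to|F|$ in $H$, and the first three claims pass to the limit.

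If $F\cdot G=F'\cdot G'$, the concatenated lists $(F+G,\,F'-G')$ and $(F-G,\,F'+G')$ have the same modulus. The quadratic form $v$ therefore takes the same value on them. Expanding gives $v(F,G)=v(F',G')$. ∎

We next recall the Schmidt decomposition. For real $\Psi\in\mathcal Q_n$, define $T:L^2(\Omega^{n-1})\to L^2(\Omega)$ and $\gamma$ by
$$T\Theta=\int\Psi(\cdot,Y)\Theta(Y)\,dY,\qquad \gamma=TT^* .$$
As a map into $H$, the operator $T$ has Hilbert–Schmidt norm at most $\|\Psi\|_{H^1}$. Likewise $T^*$ maps $L^2(\Omega)$ into $H^1_0(\Omega^{n-1})$. For $n=1$, read the spaces over $\Omega^0$ as $\mathbb R$ and put $a^{(0)}=0$.

*Natural orbitals* of $\Psi$ are any orthonormal basis $(\phi_j)$ of $(\ker\gamma)^\perp$ with $\gamma\phi_j=s_j^2\phi_j$ and $s_j>0$. The functions $\Theta_j=T^*\phi_j/s_j$ are orthonormal and $s_j\phi_j=T\Theta_j$. Therefore
$$\Psi=\sum_js_j\,\phi_j\otimes\Theta_j\ \text{ in }L^2(\Omega^{n-1};H),\qquad \sum_js_j^2\|\phi_j\|_1^2\le\|\Psi\|_{H^1}^2 .$$

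The *components* of a state $\Gamma$ are the nonzero functions among $\sqrt{p_k}\operatorname{Re}\Psi_k$ and $\sqrt{p_k}\operatorname{Im}\Psi_k$. Choose natural orbitals for each component, and collect all the functions $\sqrt n\,s_j\phi_j$ in one list $\xi\in\mathbf H$. By antisymmetry and Lemma 1,
$$r:=\sqrt\rho=|\xi|\in H,\qquad \sum_kp_k\,v^{(n)}(\Psi_k,\Psi_k)=v(\xi,\xi)=v(r,r). \tag{2}$$
Thus the potential energy depends only on $\rho$. It is the quantity written $\langle v,\rho\rangle$ in [5].

For a Hermitian form $B$ on $\mathcal Q_n$ and $E\in\mathbb R$, we write $B\Psi=E\Psi$ if $B(\Phi,\Psi)=E(\Phi,\Psi)$ for all $\Phi\in\mathcal Q_n$. Suppose that $\Gamma$ is a ground state of $v$ with energy $E$. Then the form $h_v^{(n)}+W-E$ is nonnegative and vanishes at each $\Psi_k$. By Cauchy–Schwarz,
$$(h_v^{(n)}+W)\Psi_k=E\Psi_k\quad\text{for all }k. \tag{3}$$

An equation $a^{(n)}\Psi=E\Psi$ passes to the real and imaginary parts of $\Psi$. It may also be tested against every $\Phi\in H_0^1(\Omega^n)$, because antisymmetrizing $\Phi$ changes neither side.

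**Lemma 2 (orbitals).** *Let $a$ be a bounded symmetric form on $H$, and let $\Psi\in\mathcal Q_n$ be real with $a^{(n)}\Psi=E\Psi$. Then the natural orbitals of $\Psi$ can be chosen so that, for some real numbers $\epsilon_j$,*
$$a(f,\phi_j)=\epsilon_j(f,\phi_j)\qquad\text{for all }f\in H .$$

*Proof.* For $f,g\in H$, test the equation against $f\otimes T^*g$. This gives
$$a(f,\gamma g)=E\,(T^*g,T^*f)-a^{(n-1)}(T^*g,T^*f).$$
The right side is symmetric in $f$ and $g$. Hence $a(f,\gamma g)=a(\gamma f,g)$.

Each eigenspace $N=\ker(\gamma-\lambda)$ with $\lambda>0$ is a finite-dimensional subspace of $H$. Choose an orthonormal basis of $N$ that diagonalizes $a|_N$. Let $\phi$ be a basis vector, with eigenvalue $\epsilon$. By the Fredholm alternative, any $f\in H$ can be written as $f=f_0+(\gamma-\lambda)g$ with $f_0\in N$ and $g\in L^2$. Here $g=(\gamma g+f_0-f)/\lambda\in H$. Therefore
$$a(f,\phi)=a(f_0,\phi)+a\big(g,(\gamma-\lambda)\phi\big)=\epsilon(f_0,\phi)=\epsilon(f,\phi).\qquad∎$$

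## 3. Three propositions

### 3.1 Fullness forces the potential to be constant

**Proposition 3.** *Let $\Gamma$ be a state for which $r=\sqrt\rho$ is full. If a potential $v$ satisfies $v^{(n)}\Psi_k=E\Psi_k$ for all $k$, then $v$ is constant.*

*Proof.* Apply Lemma 2 with $a=v$ to each component. The list $\xi$ in (2) then consists of nonzero functions with $v(\cdot,\xi_j)=\epsilon_j(\cdot,\xi_j)$.

*Step 1: all the $\epsilon_j$ are equal.* For a test function $\eta$, locality gives $v(\eta\xi_i,\xi_j)=v(\eta\xi_j,\xi_i)$. This says that $(\epsilon_j-\epsilon_i)\int\eta\xi_i\xi_j=0$. So $\xi_i\xi_j=0$ a.e. whenever $\epsilon_i\neq\epsilon_j$. Put
$$s=\Big(\sum_{j:\,\epsilon_j=\epsilon_1}\xi_j^2\Big)^{1/2}\in H,\qquad A=\{s>0\}.$$
Every $\xi_j$ with $\epsilon_j\ne\epsilon_1$ vanishes a.e. on $A$. Hence $s=\mathbf 1_Ar$.

Let $f\in D_r$ vanish on $\{r<\delta\}$. Then
$$\mathbf 1_Af=f\cdot\min(s/\delta,1)\in H .$$
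This function equals $f$ on $A$ and $0$ elsewhere, so its gradient is $\mathbf 1_A\nabla f$. Thus $\|\mathbf 1_Af\|_1\le\|f\|_1$, whatever the value of $\delta$. Since $D_r$ is dense, multiplication by $\mathbf 1_A$ maps all of $H$ into $H$.

The set $A$ is not null, because $\xi_1\neq0$. By (1), its complement is null. As no $\xi_j$ is zero, every $\epsilon_j$ equals $\epsilon_1$.

*Step 2: $v=\epsilon_1$.* Take $f$ and $\delta$ as above, and a test function $\eta$. The list $Z=\xi/\max(r,\delta)^2$ satisfies $|Z|\le1/\delta$ and $|\nabla Z|\le3|\nabla\xi|/\delta^2$. Since $\eta f\in H$ is bounded and compactly supported, $G=\eta fZ$ belongs to $\mathbf H$. Also $G\cdot\xi=\eta f$. By locality,
$$v(\eta,f)=v(G,\xi)=\epsilon_1\int G\cdot\xi=\epsilon_1\int\eta f .$$
By density, $v(\eta,f)=\epsilon_1\int\eta f$ for all $f\in H$. Taking for $f$ a cutoff equal to $1$ on the support of $\eta$ gives $\langle v,\eta\rangle=\epsilon_1\int\eta$. ∎

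### 3.2 Without fullness there is an invisible potential

**Proposition 4.** *If $0\le r\in H$ is not full, there is a potential $\mu\ge0$ with $\mu\neq0$ and $\mu(r,r)=0$.*

*Proof.* Choose a cutoff $\eta\notin\overline{D_r}$. Let $\mathcal C$ be the closure in $H$ of the nonempty convex set
$$\mathcal C_0=\{f\in H:\ f\ge\eta\text{ a.e. on }\{r<\delta\}\text{ for some }\delta>0\}.$$
For $f\in\mathcal C_0$, the function $(\eta-|f|)^+$ lies in $D_r$, and it tends to $\eta$ if $f\to0$ in $H$. Hence $0\notin\mathcal C$.

Let $e\ne0$ be the unique element of least norm in $\mathcal C$. The map $f\mapsto\min(|f|,1)$ preserves $\mathcal C$ and does not increase the norm, so $0\le e\le1$. Put $\ell(g)=(e,g)_1$. Then
$$\ell(g)\ge0\quad\text{if }g\in H\text{ and }g\ge0\text{ a.e. on }\{r<\delta\}\text{ for some }\delta>0, \tag{4}$$
because $e+tg\in\mathcal C$ for all $t>0$. So the restriction $\mu$ of $\ell$ to test functions is a nonzero, nonnegative distribution.

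To bound $\mu$ we use the following inequality. Let $0\le u\in H$ and $t,m>0$, and put $\theta=(1-tu)^+$. For every test function $\varphi$,
$$\begin{aligned}\int\big(\nabla u\cdot\nabla(\theta\varphi^2)+mu\theta\varphi^2\big)
&=\int_{\{tu<1\}}\big(-t\varphi^2|\nabla u|^2+2\theta\varphi\nabla u\cdot\nabla\varphi+mu\theta\varphi^2\big)\\
&\le\frac1t\int\big(|\nabla\varphi|^2+m\varphi^2\big).\end{aligned} \tag{5}$$
The last step completes the square and uses $0\le\theta\le1$. Taking $u=e$, $t=\frac12$, $m=1$, and using (4), we obtain
$$0\le\ell(\varphi^2)\le2\,\ell\big((1-e/2)\varphi^2\big)\le4\|\varphi\|_1^2 .$$
Thus $\mu$ is a potential.

By continuity, $\mu(f,\varphi)=\ell(f\varphi)$ for $f\in H$ and test functions $\varphi$. Applying (4) to $\pm(r-\delta)^+\varphi$ gives $\mu((r-\delta)^+,\varphi)=0$. Let $\delta\to0$, and then let $\varphi\to r$ in $H$. This gives $\mu(r,r)=0$. ∎

### 3.3 Non-interacting ground states are full

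**Proposition 5.** *If $W=0$ and $\Gamma$ is a ground state of $v$, then $r=\sqrt\rho$ is full.*

*Proof.* *Step 1: some orbital is a one-particle ground state.* Let $E$ be the ground-state energy and $\Psi$ a component of $\Gamma$. By (3) and Lemma 2, $\Psi$ has natural orbitals with $h_v(\cdot,\phi_j)=\epsilon_j(\cdot,\phi_j)$.

The function $\Psi$ lies in the closed span of the $\phi_j$ in its first variable, and by antisymmetry in every variable. So it is not orthogonal to some product of $n$ orbitals, which must be distinct. Relabel them as $\phi_1,\dots,\phi_n$, with $\epsilon_1\le\dots\le\epsilon_n$. Testing $h_v^{(n)}\Psi=E\Psi$ against their product gives $E=\epsilon_1+\dots+\epsilon_n$.

Let $f\in H$ be normalized in $L^2$ and orthogonal to $\phi_1,\dots,\phi_n$. The Slater determinant $f\wedge\phi_2\wedge\dots\wedge\phi_n$ has energy $h_v(f,f)+E-\epsilon_1$, so $h_v(f,f)\ge\epsilon_1$. Since $\phi_1,\dots,\phi_n$ are eigenfunctions with eigenvalues at least $\epsilon_1$, it follows that
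$$q(f):=h_v(f,f)-\epsilon_1\|f\|^2\ge0\quad\text{for all }f\in H .$$
Thus $\sqrt q$ is a seminorm. By Lemma 1, $q(|f|)=q(f)$. In particular, $u=|\phi_1|$ satisfies $q(u)=0$. By (2), $r\ge cu$ for some $c>0$, so $D_u\subset D_r$. It remains to show that $u$ is full.

*Step 2: truncation.* Fix a cutoff $\eta$, and for $k\geq1$ put
$$g_k=\min(\eta,ku)=\tfrac12(\eta+ku)-\tfrac12|\eta-ku| .$$
The triangle inequality for $\sqrt q$ gives $q(g_k)\le q(\eta)$. Let $\chi$ be a cutoff equal to $1$ on the support of $\eta$. Since $0\le g_k\le1$, locality gives a bound on the potential energy that is *linear* in $\|g_k\|_1$:
$$|v(g_k,g_k)|=|v(\chi,g_k^2)|\le C\|g_k^2\|_1\le2C\|g_k\|_1 .$$
Consequently
$$\|g_k\|_1^2\le q(\eta)+(1+|\epsilon_1|)\|\eta\|^2+2C\|g_k\|_1 ,$$
with $C$ independent of $k$. So $(g_k)$ is bounded in $H$.

Its $L^2$ limit $\mathbf 1_{\{u>0\}}\eta$ therefore lies in $H$. As $\eta$ is arbitrary and $u\ne0$, (1) shows that $u>0$ a.e.

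The functions $(g_k-1/k)^+$ vanish on $\{u<k^{-2}\}$, so they belong to $D_u$. They are bounded in $H$ and tend to $\eta$ in $L^2$, hence weakly in $H$. A closed subspace is weakly closed, so $\eta\in\overline{D_u}$. Thus $u$ is full. ∎

## 4. Fullness is positivity quasi-everywhere

For compact $K\subset\Omega$, the capacity $\operatorname{cap}K$ is the infimum of $\|\varphi\|_1^2$ over test functions with $\varphi\ge1$ on $K$. The capacity of an open set is the supremum over its compact subsets. The capacity of an arbitrary set is the infimum over its open supersets. Sets of capacity zero are *polar*, and "q.e." means outside a polar set.

The *precise representative* $f^*(x)$ is the number, when it exists, for which the mean of $|f-f^*(x)|$ over $B(x,t)$ tends to $0$ as $t\to0$.

We need only the basic textbook facts about these notions [1, Ch. 2 and 6], [9, §3.3].

1. Capacity is countably subadditive.
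2. If $f\in H$, then for q.e. $x$ the value $f^*(x)$ exists and the mean of $|f-f^*(x)|^2$ over $B(x,t)$ tends to $0$. There are open sets $U$ of arbitrarily small capacity such that $f^*|_{\Omega\setminus U}$ is defined and continuous.
3. If $f_k\to f$ in $H$, then $f_k^*\to f^*$ q.e. along a subsequence.

By fact 2, $(r^2)^*=(r^*)^2$ q.e. for $r\in H$. So it does not matter whether positivity is required of $\rho^*$ or of $(\sqrt\rho)^*$.

**Lemma 6.** *A function $0\le r\in H$ is full if and only if $r^*>0$ q.e.*

*Proof.* Suppose that $r$ is full. Each $f\in D_r$ satisfies $|f|\le Cr$ a.e. for some $C$, so $f^*=0$ on $\{r^*=0\}$. By fact 3, every test function vanishes q.e. on this set. There is a countable family of test functions with no common zero in $\Omega$, so the set is polar.

Conversely, suppose that $r^*>0$ q.e., and fix a cutoff $\eta$ and $\varepsilon>0$. By facts 1 and 2, there is an open $U$ with $\operatorname{cap}U<\varepsilon$ such that $r^*$ is continuous and positive on $\Omega\setminus U$. Then $r^*\ge\delta$ on the compact set $\operatorname{supp}\eta\setminus U$, for some $\delta>0$.

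Exhaust $U$ by increasing compact sets $K_j$. Choose test functions $\varphi_j\ge1$ on $K_j$ with $\|\varphi_j\|_1^2<\varepsilon$. Truncating a weak limit point gives $g\in H$ with $0\le g\le1$, $g=1$ a.e. on $U$, and $\|g\|_1^2\le\varepsilon$. Then $\eta(1-g)\in D_r$, and its distance from $\eta$ is $\|\eta g\|_1\le C_\eta\sqrt\varepsilon$. ∎

## 5. Proof of the theorem

By Lemma 6, we may read "$\rho>0$ q.e." as "$r=\sqrt\rho$ is full".

**Part (A).** Let $\Gamma$ be a ground state of $v$ with density $\rho$.

Suppose that $r$ is full, and let $\Gamma'$ be a ground state of $v'$ with the same density. By (2),
$$\mathcal E_{v'}(\Gamma)=\mathcal E_v(\Gamma)+(v'-v)(r,r)\le\mathcal E_v(\Gamma')+(v'-v)(r,r)=\mathcal E_{v'}(\Gamma').$$
So $\Gamma$ is a ground state of both potentials, with energies $E$ and $E'$, say. Subtracting the two equations (3) gives $(v'-v)^{(n)}\Psi_k=(E'-E)\Psi_k$ for all $k$. By Proposition 3, $v'-v$ is constant.

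Suppose that $r$ is not full, and take $\mu$ from Proposition 4. Adding $\mu$ to $v$ lowers the energy of no state, and by (2) it leaves the energy of $\Gamma$ unchanged. So $\Gamma$ is also a ground state of $v+\mu$. The potential $\mu$ is not constant, since $\mu\neq0$, $\mu(r,r)=0$ and $\int r^2=n$.

**Part (B).** This follows from Proposition 5 and part (A). The uniqueness assertion passes directly from Proposition 5 to Proposition 3, so it does not need Section 4.

**Part (C).** Suppose that $r$ is full and $v$ annihilates $\Gamma$. By Proposition 3, $v$ is a constant $c$. Then $nc\Psi_k=0$, so $c=0$.

Suppose that $r$ is not full, and take $\mu$ from Proposition 4. The form $\mu^{(n)}$ is nonnegative, and by (2) it vanishes at each $\Psi_k$. By Cauchy–Schwarz, $\mu$ annihilates $\Gamma$, so $\Gamma$ is not regular. The same argument applies to the infinitesimal potential $\nu$ constructed in the next section, which gives the last assertion. ∎

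## 6. The infinitesimal refinement

This section is needed only for the word "infinitesimal" in (C).

**Proposition 7.** *If $0\le r\in H$ is not full, there is an infinitesimal potential $\nu\ge0$ with $\nu\ne0$ and $\nu(r,r)=0$.*

*Proof.* Keep $e$, $\ell$ and $\mu$ from the proof of Proposition 4. For $m\ge1$, let $e_m\in H$ solve
$$\int(\nabla e_m\cdot\nabla g+m\,e_mg)=\ell(g)\qquad\text{for all }g\in H .$$
Testing with the negative part of $e_m$ and using (4) shows that $e_m\ge0$. In terms of the Dirichlet Laplacian, $e_m=(m-\Delta)^{-1}(1-\Delta)e$. By the spectral theorem, $e_m\to0$ in $H$ as $m\to\infty$.

Given $\beta>0$, choose $m_k$ with $\|ke_{m_k}\|_1\le2^{-k}\beta$ for each $k\ge1$. Define
$$\sigma=\sum_{k\ge1}k\,e_{m_k}\in H,\qquad\langle\nu,\varphi\rangle=\ell\big((1-\sigma)^+\varphi\big).$$
By (4), $\nu$ is a distribution with $0\le\nu\le\mu$. So $\nu$ is a potential, and $0\le\nu(r,r)\le\mu(r,r)=0$.

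Fix a test function $\varphi_0$ with $\langle\mu,\varphi_0\rangle\ne0$. Since
$$|\langle\mu-\nu,\varphi_0\rangle|=|\ell(\min(\sigma,1)\varphi_0)|\le C\beta$$
with $C$ independent of $\beta$, we have $\nu\ne0$ when $\beta$ is small.

Finally, $\sigma\ge ke_{m_k}$ for every $k$. Apply (4), and then (5) with $u=e_{m_k}$, $t=k$ and $m=m_k$. For every test function $\varphi$ this gives
$$0\le\langle\nu,\varphi^2\rangle\le\ell\big((1-ke_{m_k})^+\varphi^2\big)\le\frac1k\|\nabla\varphi\|^2+\frac{m_k}{k}\|\varphi\|^2 .$$
Thus $\nu$ is infinitesimal. ∎
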